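\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{I}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Hitting Sets for Read-Once Oblivious Algebraic Branching Programs\\ Must Depend on the Width, Even at Nearly Full Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forbes and Shpilka constructed hitting sets of size $(nrD)^{O(\log D)}$ for read-once oblivious algebraic branching programs of width $r$, depth $D$ and individual degree less than $n$. Their construction is an algebraic counterpart of the classical generators for boolean branching programs. For boolean permutation programs the width can be removed from the bound entirely, once error is measured on a scale that does not involve the width. We ask whether the same holds algebraically. The natural scale is rank: one wants a single small set that hits every program, of any width $r$, whose matrix has rank at least $\delta r$.

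We show that no small set does this, over any field, even for $\delta=0.99$. Such a set needs $2^{\Omega(D^{1/3})}$ points for multilinear programs. It needs $2^{\Omega(\sqrt{D\log n})}$ points for set-multilinear programs with $n$ variables per layer, for $4D\le n\le e^D$. For programs with invertible layers, the direct analogue of permutation programs, it needs $2^{\Omega(\sqrt{1/\delta})}$ points when $\delta\ge D^{-1/2}$. The boolean bound is quasi-polynomial in that range.

We also show that if the width is capped at $2^D$, then an explicit set of quasi-polynomial size would give quasi-polynomial hitting sets for all algebraic circuits of polynomial size and degree.

These are negative results. We do not improve the upper bound of Forbes and Shpilka, and the existence of explicit polynomial-size hitting sets remains open.
\end{abstract}

\section{Introduction}

A \emph{hitting set} for a class of polynomials is a set of points on which no nonzero member of the class vanishes identically. Constructing one explicitly is the black-box form of the polynomial identity testing (PIT) problem. Read-once oblivious algebraic branching programs (ROABPs) are a basic test case. They have a polynomial-time white-box identity test, due to Raz and Shpilka~\cite{RS05}. Forbes and Shpilka~\cite{FS13} gave them hitting sets of size $(nrD)^{O(\log D)}$, where $r$ is the width, $D$ is the depth and $n$ bounds the individual degree.

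Forbes and Shpilka asked whether this size can be made polynomial. They also asked how algebraic and boolean pseudorandomness for read-once programs are related. Their construction parallels the generators of Nisan~\cite{Nis92} and of Impagliazzo, Nisan and Wigderson~\cite{INW94}, and at constant width it does better than its boolean counterparts.

The boolean theory has since produced a way to attack the first question. Hoza, Pyne and Vadhan~\cite{HPV21} showed that the generator of~\cite{INW94} fools permutation branching programs with one accepting vertex, with a seed length that does not depend on the width at all. Pyne and Vadhan~\cite{PV21} then took a coarse generator of this kind and reduced its error cheaply. They obtained a weighted generator with seed length about $\log^{3/2}D$ at inverse-polynomial error.

It is tempting to copy this plan. In the algebraic setting a matrix is small when it has low rank. One would first hit every program whose matrix has rank at least $\delta r$, at a cost depending on $D$ and $\delta$ but not on $r$. One would then drive $\delta$ down to $1/r$, which is the ordinary hitting problem.

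We prove that the first step is impossible at any quasi-polynomial cost. So the comparison in~\cite{FS13} reverses at the other end of the range of widths: at unbounded width, the algebraic problem is exponentially harder than the boolean one. This does not settle the question of polynomial-size hitting sets. It rules out one natural route to them.

We define the model in Section~\ref{sec:model} and state the results in Section~\ref{sec:results}. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:overview} outlines the proofs.

\subsection{The model}\label{sec:model}

As in~\cite{FS13}, we view a branching program as a product of matrices, one per layer, and we keep the whole product instead of a single entry.

\begin{definition}[Read-once oblivious product]
Let $X=X_1\sqcup\cdots\sqcup X_D$ be a set of variables. A \textbf{read-once oblivious product} of depth $D$ and width $r$ is a product
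\[
M(X)=M_1(X_1)\cdots M_D(X_D),\qquad M_i\in\F[X_i]^{r\times r}.
\]
It is \textbf{set-multilinear} if $|X_i|=n$ and the entries of $M_i$ are homogeneous linear forms. It is \textbf{multilinear} if $X_i=\{x_i\}$ and the entries of $M_i$ have degree at most one. Its \textbf{rank} is the rank of $M$ over the field $\F(X)$.
\end{definition}

The next model is the analogue of a permutation branching program. No layer destroys information, on any input, and the output is read between a fixed source and a fixed sink.

\begin{definition}[Invertible product]
An \textbf{invertible product} of depth $D$ and width $r$ is a matrix $U\cdot M_1(x_1)\cdots M_D(x_D)\cdot V$. Here $M_1\cdots M_D$ is a multilinear product of width $r$ with $\det M_i=1$ for every $i$, and $U,V\in\F^{r\times r}$ are constant.
\end{definition}

\begin{definition}[$\delta$-hitting set]
Fix one of these three classes and a depth $D$. A finite set $\cH$ of points over $\F$ is a \textbf{$\delta$-hitting set for width $r$} if every product $M$ in the class with width $r$ and rank at least $\delta r$ satisfies $M(h)\ne0$ for some $h\in\cH$. It is \textbf{width-oblivious} if this holds for every $r$.
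\end{definition}

The requirement is weak. The product has large rank, and we ask only that it not be the zero matrix at some point. For $\delta=1/r$ we recover the ordinary notion of a hitting set. Width-oblivious sets do exist: $\{0,1\}^D$ works for multilinear and invertible products, and the $n^D$ tuples of standard basis vectors work for set-multilinear ones.

\subsection{Our results}\label{sec:results}

All results hold over every field. The first three are unconditional and apply to all sets, explicit or not.

\begin{theorem*}[Theorem~\ref{thm:sm}, set-multilinear products]
Let $0<\epsilon<1$ and $4D\le n\le e^D$. Every width-oblivious $(1-\epsilon)$-hitting set for set-multilinear products has at least $\epsilon\cdot e^{\frac12\sqrt{D\ln n}}$ points.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:ml}, multilinear products]
Fix $0<\epsilon<1$. Every width-oblivious $(1-\epsilon)$-hitting set for multilinear products has $2^{\Omega(D^{1/3})}$ points.
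\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:inv}, invertible products]
Let $D^{-1/2}\le\delta\le 1/100$. Every width-oblivious $\delta$-hitting set for invertible products has $2^{\Omega(\sqrt{1/\delta})}$ points.
\end{theorem*}

In comparison, permutation branching programs of unbounded width with one accepting vertex have explicit generators with error $\delta$ and $D^{O(\log\log D+\log(1/\delta))}$ outputs~\cite{HPV21}. At $\delta=D^{-1/2}$ the boolean bound is $D^{O(\log D)}$, while the algebraic one is $2^{\Omega(D^{1/4})}$.

The programs that witness these bounds have width exponential in $|\cH|$. One might therefore hope to save the plan by capping the width at $2^D$. Our last result shows that an explicit solution to the capped problem would derandomize identity testing in general.

\begin{theorem*}[Corollary~\ref{cor:pit}, singly exponential width]
Suppose that for each $D$ there is an explicit set of quasi-polynomial size that is a $\frac14$-hitting set for multilinear products of depth $D$ and every width $r\le2^D$. Then there are explicit quasi-polynomial-size hitting sets for all algebraic circuits of polynomial size and degree.
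\end{theorem*}

\subsection{Related work}\label{sec:related}

\paragraph{Hitting sets for ROABPs:} Agrawal, Gurjar, Korwar and Saxena~\cite{AGKS15} matched the bound of~\cite{FS13} without knowing the variable order. Gurjar, Korwar and Saxena~\cite{GKS17} obtained size $nD^{O(\log r)}$ for a known order in zero or large characteristic. Guo and Gurjar~\cite{GG20} improved the bound of~\cite{FS13} when $r$ is small compared to $D$.

The non-commutative problem, where the points are tuples of matrices, was recently solved with polynomial size in characteristic zero~\cite{OAI26,BLMSSS26}. All of these bounds grow with the width, as they must for products of rank one. We are not aware of earlier work on how they must grow for products of large rank.

\paragraph{Boolean Pseudorandomness:} The width-independent results of~\cite{HPV21,PV21} rest on approximating products of permutation matrices in the spectral norm. Bogdanov, Hoza, Prakriya and Pyne~\cite{BHPP22} extended the hitting-set results to regular programs. Our theorems show that normalized rank cannot play the part of the spectral norm in these arguments.

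\paragraph{Matrix Factorizations:} Our first ingredient is classical. Every form $F$ of degree $d$ satisfies $A^d=F\cdot\Id$ for some matrix $A$ of linear forms. This comes from the representation theory of generalized Clifford algebras (see Childs~\cite{Chi78}). Backelin and Herzog~\cite{BH89} and Herzog, Ulrich and Backelin~\cite{HUB91} used such factorizations to construct Ulrich modules. Bl\"aser, Eisenbud and Schreyer~\cite{BES17} proposed a complexity measure based on the size of Ulrich modules.

We claim no novelty for this construction. We include a proof because we need it over every field and with a bound on the size. What is new here is its amplification by tensor products and the application to hitting sets.

\paragraph{Approximating Rank:} Bl\"aser, Jindal and Pandey~\cite{BJP18} approximate the rank of a symbolic matrix within a factor $1-\epsilon$, deterministically, in time exponential in $1/\epsilon$. Corollary~\ref{cor:loss} shows that a fixed list of substitutions that works for matrices of every size needs a similar dependence on $\epsilon$. Forbes and Guruswami~\cite{FG15} studied lossy rank condensers, which are linear maps that lose only a small fraction of the dimension of a subspace. A $\delta$-hitting set is a lossy object in the same spirit, but it is restricted to evaluations at points.

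\subsection{Proof overview}\label{sec:overview}

Let $\cH$ be a set of $N$ points. We build a product of nearly full rank that vanishes on $\cH$, in three steps.

First, we make a single layer lose a little rank. By counting dimensions, some nonzero polynomial $F$ of small degree $d$ vanishes on the values that $\cH$ gives to the variables of that layer. This $F$ may be very hard to compute. But we may use any width, so we can take a linear matrix $A$ with $A^d=F\cdot\Id$. It has full rank as a symbolic matrix, and it is nilpotent at every point of $\cH$. So it loses a $1/d$ fraction of its rank at each of these points.

Second, we make the losses multiply. If different layers acted on the same space, their losses would not have to accumulate. We let each layer act on its own tensor factor. After $t$ layers the symbolic rank is still full, while the rank at each point of $\cH$ has dropped by a factor of $e^{-t/d}$.

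Third, we remove what is left. Once $t$ is a little larger than $d\ln N$, the kernels of all $N$ evaluated matrices share a subspace of nearly full dimension. Restricting to that subspace gives a product of nearly full rank that is zero on $\cH$.

With $n$ variables per layer we can take $d\approx\log N/\log n$. The depth is then about $\log^2N/\log n$, which gives the set-multilinear bound. For the other two models we read each linear matrix one variable at a time. For the reduction from general PIT, we replace $A$ by a symbolic matrix whose determinant $\cH$ fails to hit.

\section{Notation}

We write $[n]=\{1,\ldots,n\}$, and $\Id$ for an identity matrix. The symbols $\otimes$ and $\oplus$ denote the Kronecker product and the block-diagonal sum of matrices. An \emph{affine matrix} is one whose entries have degree at most one. If a matrix $A$ involves only some of the variables and $h$ assigns values to all of them, then $A(h)$ is the evaluation at the relevant coordinates of $h$.

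For a vector space $\cL$ of polynomials, $\cL^d$ is the span of all products of $d$ elements of $\cL$. Its dimension is $\binom{n+d-1}{d}$ when $\cL$ consists of the linear forms in $n$ variables. It is $\binom{n+d}{d}$ when $\cL$ consists of the affine functions of $n$ variables.

We allow rectangular factors in a product, provided each has at most $r$ rows and columns. Padding them with zeros gives a product of width $r$ with the same rank and the same set of zeros.

\section{Matrices that Lose Rank on a Given Set}

We begin with the commutation rule behind generalized Clifford algebras. Let $\Phi_d\in\Z[z]$ be the $d$-th cyclotomic polynomial, and let $\varphi(d)\le d$ be its degree.

\begin{lemma}\label{lem:binom}
Let $R$ be a commutative ring and let $q\in R$ satisfy $\Phi_d(q)=0$. If $a$ and $b$ are elements of an $R$-algebra with $ab=q\,ba$, then $(a+b)^d=a^d+b^d$.
\end{lemma}
\begin{proof}
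Induction on the exponent gives the $q$-binomial theorem,
\[
(a+b)^d=\sum_{k=0}^d G_{d,k}(q)\,b^ka^{d-k},
\qquad
G_{d,k}(z)=\prod_{i=1}^{k}\frac{1-z^{d-i+1}}{1-z^{i}}\in\Z[z].
\]
We have $G_{d,0}=G_{d,d}=1$. Let $0<k<d$. At a primitive complex $d$-th root of unity, the numerator of $G_{d,k}$ vanishes and its denominator does not. So the monic polynomial $\Phi_d$ divides $G_{d,k}$ in $\Z[z]$, and hence $G_{d,k}(q)=0$.
\end{proof}

The rule lets us add terms to a $d$-th power one at a time.

\begin{lemma}[Matrix factorization; see~\cite{Chi78,BH89}]\label{lem:mf}
Let $\cL\subseteq\F[X]$ be a vector space. Let $F=\sum_{j=1}^T\prod_{k=0}^{d-1}\ell_{j,k}$, with every $\ell_{j,k}\in\cL$. Then there is an $m\times m$ matrix $A$ with entries in $\cL$, where $m=\varphi(d)\,d^{\,T}$, such that $A^d=F\cdot\Id$.
\end{lemma}
\begin{proof}
Let $R=\F[z]/(\Phi_d)$ and let $q$ be the class of $z$. Then $R$ is a commutative $\F$-algebra of dimension $\varphi(d)$, and $q^d=1$. We first work with matrices over $R[X]$.

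Index the standard basis $e_0,\ldots,e_{d-1}$ modulo $d$. Let $Z=\diag(1,q,\ldots,q^{d-1})$, and define $C_j$ by $C_je_k=\ell_{j,k}\,e_{k+1}$. Then
\[
Z^d=\Id,\qquad C_j^d=\Big(\prod_k\ell_{j,k}\Big)\Id,\qquad ZC_j=q\,C_jZ .
\]
Let $B_0$ be the $1\times1$ zero matrix, and put $B_j=B_{j-1}\otimes Z+\Id\otimes C_j$. The summands $a=B_{j-1}\otimes Z$ and $b=\Id\otimes C_j$ satisfy $ab=q\,ba$. Lemma~\ref{lem:binom} gives
\[
B_j^d=B_{j-1}^d\otimes\Id+\Big(\prod_k\ell_{j,k}\Big)\Id .
\]
By induction, $B_T^d=F\cdot\Id$. The matrix $B_T$ has $d^T$ rows, and its entries are $R$-linear combinations of elements of $\cL$.

Now replace each element of $R$ by the matrix of multiplication by that element on $R\cong\F^{\varphi(d)}$. This is a unital ring homomorphism from $R[X]$ to $\F[X]^{\varphi(d)\times\varphi(d)}$. Applied entrywise, it turns $B_T$ into the required matrix $A$.
\end{proof}

We apply this to a polynomial that vanishes on the given points.

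\begin{corollary}[Losing a $1/d$ fraction]\label{cor:loss}
Let $\cL\subseteq\F[X]$ be a vector space, and let $\cH$ be a set of at most $N$ points, where $N<\dim\cL^d$. Put $m=\varphi(d)\,d^{N+1}$. Then there is an $m\times m$ matrix $A$ with entries in $\cL$ such that $\det A\neq0$ and
\[
\rank A(h)\le(1-1/d)\,m\qquad\text{for every }h\in\cH .
\]
\end{corollary}
\begin{proof}
Choose $N+1$ linearly independent products of $d$ elements of $\cL$. Vanishing on $\cH$ imposes at most $N$ linear conditions, so some nonzero linear combination $F$ of these products vanishes on $\cH$. Absorb each coefficient into the first factor of its product, and apply Lemma~\ref{lem:mf} with $T=N+1$.

Since $(\det A)^d=F^m$, we have $\det A\ne0$. For $h\in\cH$ we have $A(h)^d=0$. The kernel of a product has dimension at most the sum of the dimensions of the kernels, so $m\le d\cdot\dim\ker A(h)$.
\end{proof}

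\section{Lower Bounds for Width-Oblivious Hitting Sets}

\subsection{Collapsing the rank}

The following two lemmas are common to all three models. The first turns a small loss of rank into a large one.

\begin{lemma}[Losses multiply]\label{lem:tensor}
Let $A_1,\ldots,A_t$ be $m\times m$ polynomial matrices with nonzero determinants. Suppose that $\rank A_j(h)\le(1-\beta)m$ for every $j\in[t]$ and every $h\in\cH$. Put
\[
\widetilde A_j=\Id_{m^{j-1}}\otimes A_j\otimes\Id_{m^{t-j}},
\qquad K=\widetilde A_1\cdots\widetilde A_t .
\]
Then $\det K\ne0$, and $\rank K(h)\le e^{-\beta t}m^t$ for every $h\in\cH$.
\end{lemma}
\begin{proof}
We have $K=A_1\otimes\cdots\otimes A_t$. Rank is multiplicative under Kronecker products, both over $\F$ and over $\F(X)$. Finally, $(1-\beta)^t\le e^{-\beta t}$.
\end{proof}

The second turns a large loss of rank into exact vanishing.

\begin{lemma}[Removing the remainder]\label{lem:kill}
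Let $K$ be a $w\times w$ polynomial matrix with $\det K\neq0$. Suppose that $\rank K(h)\le\gamma w$ for every $h\in\cH$. Then there is a constant matrix $P\in\F^{w\times w}$ such that $KP$ vanishes on $\cH$ and
\[
\rank(KP)\ge(1-\gamma|\cH|)\,w .
\]
\end{lemma}
\begin{proof}
The subspace $\bigcap_{h\in\cH}\ker K(h)$ has codimension at most $\gamma w|\cH|$. Let $P$ be a projection onto it. Then $K(h)P=0$ for every $h\in\cH$. Since $K$ is invertible over $\F(X)$, the rank of $KP$ equals the rank of $P$.
\end{proof}

\subsection{Set-multilinear products}

Here each linear matrix is a single layer, so the lemmas combine directly.

\begin{theorem}[Set-multilinear products]\label{thm:sm}
Let $0<\epsilon<1$. Let $\cH\subseteq\F^{nD}$ be a width-oblivious $(1-\epsilon)$-hitting set for set-multilinear products of depth $D$. Then, for every integer $d\ge1$,
\[
|\cH|\ge\min\left\{\binom{n+d-1}{d},\ \epsilon\,e^{D/d}\right\}.
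\]
In particular, if $4D\le n\le e^D$, then $|\cH|\ge\epsilon\,e^{\frac12\sqrt{D\ln n}}$.
\end{theorem}
\begin{proof}
Suppose that $N=|\cH|$ is smaller than both terms of the minimum. For each $i\in[D]$, apply Corollary~\ref{cor:loss} to the space of linear forms in $X_i$. This gives matrices $A_1(X_1),\ldots,A_D(X_D)$ of a common size $m$. They satisfy the hypothesis of Lemma~\ref{lem:tensor} with $\beta=1/d$.

The product $K=\widetilde A_1\cdots\widetilde A_D$ is set-multilinear of width $r=m^D$. Lemma~\ref{lem:kill}, with $\gamma=e^{-D/d}$, gives a constant matrix $P$ such that $KP$ vanishes on $\cH$ and has rank at least $(1-Ne^{-D/d})r\ge(1-\epsilon)r$. Absorbing $P$ into the last layer leaves a set-multilinear product of width $r$. This contradicts the hitting property.

For the last statement take $d=\lceil\sqrt{D/\ln n}\,\rceil$. Since $D\ge\ln n\ge1$, we have $d\le2\sqrt{D/\ln n}\le2\sqrt D\le\sqrt n$. The first of these inequalities gives $e^{D/d}\ge e^{\frac12\sqrt{D\ln n}}$. The bound $d\le\sqrt n$ gives
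\[
\binom{n+d-1}{d}\ge(n/d)^d\ge n^{d/2}\ge e^{\frac12\sqrt{D\ln n}} .\qedhere
\]
\end{proof}

\begin{remark}
The layers $\widetilde A_i$ commute with one another. Apart from the final constant projection, the hard instance does not use the order of the layers.
\end{remark}

\subsection{Multilinear products}

A multilinear product reads one variable per layer, so it needs workspace in which to add up an affine matrix. Let $B=B_0+x_1B_1+\cdots+x_nB_n$ be $w\times w$, with $n\ge2$. Then
\begin{equation}\label{eq:acc}
B=\begin{pmatrix}\Id& B_0+x_1B_1\end{pmatrix}
\cdot\prod_{i=2}^{n-1}\begin{pmatrix}\Id&x_iB_i\\0&\Id\end{pmatrix}
\cdot\begin{pmatrix}x_nB_n\\ \Id\end{pmatrix}.
\end{equation}
This doubles the width. To keep the rank close to the width, we split the space into $s$ slices and process one slice at a time.

\begin{lemma}\label{lem:ml}
Let $n\ge2$, $s,t\ge1$ and $D\ge nst$, and let $\cH\subseteq\F^D$ be finite. Split the first $nst$ variables into consecutive groups $Y_{a,j}$ of $n$ variables, listed in lexicographic order of $(a,j)\in[s]\times[t]$. For each $(a,j)$, let $A_{a,j}$ be an $m\times m$ affine matrix in $Y_{a,j}$. Suppose that $\det A_{a,j}\ne0$ and that $\rank A_{a,j}(h)\le(1-\beta)m$ for every $h\in\cH$.

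Then there is a multilinear product of depth $D$ and width $r=(s+1)m^t$ that vanishes on $\cH$ and has rank at least
\[
\big(1-|\cH|e^{-\beta t}\big)\cdot\frac{s}{s+1}\cdot r .
\]
\end{lemma}
\begin{proof}
Put $w=m^t$. For each $a\in[s]$, apply Lemma~\ref{lem:tensor} to $A_{a,1},\ldots,A_{a,t}$, obtaining $K_a=\widetilde A_{a,1}\cdots\widetilde A_{a,t}$. Let $K=K_1\oplus\cdots\oplus K_s$. It has $sw$ rows and nonzero determinant, and its rank is at most $e^{-\beta t}sw$ at every point of $\cH$. Moreover,
\[
K=\prod_{a=1}^s\prod_{j=1}^t\Big(\Id_{(a-1)w}\oplus\widetilde A_{a,j}\oplus\Id_{(s-a)w}\Big).
\]
Expand each $\widetilde A_{a,j}$ by~\eqref{eq:acc}, and take the block-diagonal sum of each resulting factor with the two identity blocks. This writes $K$ as a product of $nst$ matrices. Each is affine in one variable and has at most $(s+1)w$ rows and columns, and the variables appear in order.

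Use identity layers for the remaining variables. Finally, absorb the matrix $P$ of Lemma~\ref{lem:kill} into the last layer. The result vanishes on $\cH$ and has rank at least $(1-|\cH|e^{-\beta t})sw$.
\end{proof}

\begin{theorem}[Multilinear products]\label{thm:ml}
Let $0<\epsilon<1$, and let $n$ be an integer with $n\ge\log_2(2/\epsilon)$ and $2\lceil2/\epsilon\rceil n^3\le D$. Then every width-oblivious $(1-\epsilon)$-hitting set for multilinear products of depth $D$ has at least $2^n$ points. For fixed $\epsilon$, this is $2^{\Omega(D^{1/3})}$.
\end{theorem}
\begin{proof}
Suppose that $|\cH|<2^n$. Note that $n\ge2$. Put $s=\lceil2/\epsilon\rceil$ and $t=2n^2$, so that $nst\le D$. Since $2^n\le\binom{2n}{n}$, Corollary~\ref{cor:loss} applies with $d=n$ to the affine functions of each group $Y_{a,j}$. It supplies the matrices of Lemma~\ref{lem:ml}, all of one size, with $\beta=1/n$.

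We have $|\cH|e^{-\beta t}\le2^ne^{-2n}\le2^{-n}\le\epsilon/2$ and $s/(s+1)\ge1-\epsilon/2$. So the product given by Lemma~\ref{lem:ml} vanishes on $\cH$ and has rank at least $(1-\epsilon/2)^2r\ge(1-\epsilon)r$. Hence $\cH$ is not a $(1-\epsilon)$-hitting set.
\end{proof}

\subsection{Invertible products}

An invertible layer cannot erase its workspace. We therefore give each tensor factor a fresh copy of the space, which costs a factor of $t+1$ in the ratio of width to rank.

\begin{theorem}[Invertible products]\label{thm:inv}
Let $n,d,t\ge1$ be integers with $nt\le D$, and let $\delta\le1/(2t+2)$. Every width-oblivious $\delta$-hitting set $\cH$ for invertible products of depth $D$ satisfies
\[
|\cH|\ge\min\left\{\binom{n+d}{d},\ \tfrac12e^{t/d}\right\}.
\]
In particular, $|\cH|\ge2^{\Omega(\sqrt{1/\delta})}$ whenever $D^{-1/2}\le\delta\le1/100$.
\end{theorem}
\begin{proof}
Suppose that $|\cH|$ is smaller than both terms. Split the first $nt$ variables into consecutive groups $Y_j=\{y_{j,1},\ldots,y_{j,n}\}$, for $j\in[t]$. Corollary~\ref{cor:loss} gives affine matrices $A_j(Y_j)$ of a common size $m$ that satisfy Lemma~\ref{lem:tensor} with $\beta=1/d$. Put $w=m^t$. By Lemmas~\ref{lem:tensor} and~\ref{lem:kill}, there is a constant matrix $P$ such that $\widetilde A_1\cdots\widetilde A_tP$ vanishes on $\cH$ and has rank at least $w/2$.

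Write $\widetilde A_j=\sum_{i=1}^nB_{j,i}(y_{j,i})$, where each $B_{j,i}$ is affine in one variable. Index the rows and columns of $(t+1)\times(t+1)$ matrices by $0,\ldots,t$. Let $E_j$ have a $1$ in position $(j-1,j)$ and zeros elsewhere. As the layer that reads $y_{j,i}$, take
\[
\Id+E_j\otimes B_{j,i}(y_{j,i}).
\]
Use identity layers for the remaining variables. Every layer is unitriangular, and the width is $r=(t+1)w$.

Since $E_j^2=0$, the layers of group $j$ multiply to $\Id+E_j\otimes\widetilde A_j$. So the $(0,t)$ block of the whole product is $\widetilde A_1\cdots\widetilde A_t$. Let $U$ select block row $0$. Let $V$ select block column $t$ and multiply it on the right by $P$. The resulting invertible product vanishes on $\cH$ and has rank at least $w/2\ge\delta r$. This is a contradiction.

For the last statement, take $t=\lfloor1/(2\delta)\rfloor-1\ge49$ and $n=d=\lceil\sqrt t\,\rceil$. Then $nt\le t^2\le D$. Both $\binom{2d}{d}\ge2^d$ and $\frac12e^{t/d}$ are $2^{\Omega(\sqrt t)}$.
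\end{proof}

\section{Singly Exponential Width and General Identity Testing}

The width in the previous section is enormous only because of Corollary~\ref{cor:loss}. If $\cH$ fails to hit some small determinant, that determinant can be used in its place.

\begin{theorem}\label{thm:pit}
Let $n\ge2$ and $m\ge1$. Let $\cH\subseteq\F^D$ be a set of $N\ge1$ points, put $t=\lceil m\ln(2N)\rceil$, and suppose that $nt\le D$. Let $\cH'\subseteq\F^n$ be the union of the projections of $\cH$ onto the first $t$ consecutive groups of $n$ coordinates, so that $|\cH'|\le tN$.

If $\cH$ is a $\frac14$-hitting set for multilinear products of width $2m^t$, then $\cH'$ is a hitting set for determinants of $m\times m$ affine matrices in $n$ variables.
\end{theorem}
\begin{proof}
Suppose that $A$ is such a matrix, with $\det A\ne0$, and that $\det A$ vanishes on $\cH'$. For $j\in[t]$, let $A_{1,j}$ be a copy of $A$ in the $j$-th group of variables. Each $A_{1,j}$ has rank at most $m-1$ at every point of $\cH$.

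Apply Lemma~\ref{lem:ml} with $s=1$ and $\beta=1/m$. Since $Ne^{-t/m}\le\frac12$, it gives a multilinear product of width $r=2m^t$ and rank at least $r/4$ that vanishes on $\cH$. This contradicts the hypothesis.
\end{proof}

Call a family of sets \emph{explicit} if each set can be listed in time polynomial in its size.

\begin{corollary}[Singly exponential width]\label{cor:pit}
Suppose there is a constant $c$ and an explicit family of sets $\cH_D\subseteq\F^D$, of size $2^{O(\log^cD)}$, such that $\cH_D$ is a $\frac14$-hitting set for multilinear products of depth $D$ and every width $r\le2^D$. Then hitting sets of quasi-polynomial size for algebraic circuits of polynomial size and degree can be constructed in quasi-polynomial time.

If the sets $\cH_D$ have polynomial size, then hitting sets for general algebraic branching programs can be constructed in polynomial time.
\end{corollary}
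\begin{proof}
Given $n$ and $m$, take $D=(nm)^3$. The parameter $t$ of Theorem~\ref{thm:pit} is then $O(m\log^c(nm))$. For large $nm$ we have $nt\le D$ and $2m^t\le2^D$. So the theorem gives a hitting set of size at most $t|\cH_D|$ for determinants of $m\times m$ affine matrices in $n$ variables.

An algebraic branching program of size $S$ computes the determinant of an affine matrix of size $O(S)$, by the construction of Valiant~\cite{Val79}. A circuit of size and degree at most $S$ has a branching program of size $S^{O(\log S)}$~\cite{VSBR83}. Both claims follow.
\end{proof}

We do not know whether sets satisfying the hypothesis of Corollary~\ref{cor:pit} exist, even non-explicitly. The corollary says that constructing them is at least as hard as derandomizing general identity testing.

\section{Discussion}

Our lower bounds do not apply to ordinary hitting sets, whose size may grow with the width. The programs we construct have width exponential in $|\cH|$, and non-explicit hitting sets of size polynomial in $n$, $r$ and $D$ exist. The question of Forbes and Shpilka, whether such sets can be made explicit, is not resolved here.

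The results do constrain how it can be resolved. A polynomial or quasi-polynomial construction cannot use a component that hits all products of large relative rank at a cost independent of the width. At some point its analysis has to use the actual size of the matrices.

Two narrower questions remain. The first is the true size of width-oblivious sets. For multilinear products it lies between $2^{\Omega(D^{1/3})}$ and $2^D$. For set-multilinear products, in the range of Theorem~\ref{thm:sm}, it lies between $2^{\Omega(\sqrt{D\log n})}$ and $n^D$. The second is whether the width in our lower bounds can be reduced to $2^D$, which would show that the sets in Corollary~\ref{cor:pit} do not exist.

\begin{thebibliography}{BLMSSS26}

\bibitem[AGKS15]{AGKS15} M.~Agrawal, R.~Gurjar, A.~Korwar and N.~Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM Journal on Computing}, 2015.

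\bibitem[BES17]{BES17} M.~Bl\"aser, D.~Eisenbud and F.-O.~Schreyer. Ulrich complexity. \emph{Differential Geometry and its Applications}, 2017.

\bibitem[BH89]{BH89} J.~Backelin and J.~Herzog. On Ulrich-modules over hypersurface rings. In \emph{Commutative Algebra}, MSRI Publications 15, Springer, 1989.

\bibitem[BHPP22]{BHPP22} A.~Bogdanov, W.~M.~Hoza, G.~Prakriya and E.~Pyne. Hitting sets for regular branching programs. In \emph{CCC}, 2022.

\bibitem[BJP18]{BJP18} M.~Bl\"aser, G.~Jindal and A.~Pandey. A deterministic PTAS for the commutative rank of matrix spaces. \emph{Theory of Computing}, 2018.

\bibitem[BLMSSS26]{BLMSSS26} S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri and A.~K.~Sinhababu. Hitting sets from derivations: Waring rank and noncommutative ABPs. arXiv:2609.34436, 2026.

\bibitem[Chi78]{Chi78} L.~N.~Childs. Linearizing of $n$-ic forms and generalized Clifford algebras. \emph{Linear and Multilinear Algebra}, 1978.

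\bibitem[FG15]{FG15} M.~A.~Forbes and V.~Guruswami. Dimension expanders via rank condensers. In \emph{RANDOM}, 2015.

\bibitem[FS13]{FS13} M.~A.~Forbes and A.~Shpilka. Quasipolynomial-time identity testing of non-commutative and read-once oblivious algebraic branching programs. In \emph{FOCS}, 2013.

\bibitem[GG20]{GG20} Z.~Guo and R.~Gurjar. Improved explicit hitting-sets for ROABPs. In \emph{RANDOM}, 2020.

\bibitem[GKS17]{GKS17} R.~Gurjar, A.~Korwar and N.~Saxena. Identity testing for constant-width, and any-order, read-once oblivious arithmetic branching programs. \emph{Theory of Computing}, 2017.

\bibitem[HPV21]{HPV21} W.~M.~Hoza, E.~Pyne and S.~Vadhan. Pseudorandom generators for unbounded-width permutation branching programs. In \emph{ITCS}, 2021.

\bibitem[HUB91]{HUB91} J.~Herzog, B.~Ulrich and J.~Backelin. Linear maximal Cohen--Macaulay modules over strict complete intersections. \emph{Journal of Pure and Applied Algebra}, 1991.

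\bibitem[INW94]{INW94} R.~Impagliazzo, N.~Nisan and A.~Wigderson. Pseudorandomness for network algorithms. In \emph{STOC}, 1994.

\bibitem[Nis92]{Nis92} N.~Nisan. Pseudorandom generators for space-bounded computation. \emph{Combinatorica}, 1992.

\bibitem[OAI26]{OAI26} OpenAI. One rational matrix hitting point for noncommutative formulas. Preprint, github.com/openai/math, 2026.

\bibitem[PV21]{PV21} E.~Pyne and S.~Vadhan. Pseudodistributions that beat all pseudorandom generators. In \emph{CCC}, 2021.

\bibitem[RS05]{RS05} R.~Raz and A.~Shpilka. Deterministic polynomial identity testing in non-commutative models. \emph{Computational Complexity}, 2005.

\bibitem[Val79]{Val79} L.~G.~Valiant. Completeness classes in algebra. In \emph{STOC}, 1979.

\bibitem[VSBR83]{VSBR83} L.~G.~Valiant, S.~Skyum, S.~Berkowitz and C.~Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM Journal on Computing}, 1983.

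\end{thebibliography}

\end{document}
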